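\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fint}{fine-int}

\begin{document}
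\title{A short proof of the topological characterization\\ of indecomposable sets of finite perimeter
\let\thefootnote\relax\footnotetext{{\it Keywords\,}: indecomposable set, fine topology,
Federer's characterization, upper gradient, metric measure space, Poincar\'e inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonicatto, Lahti and Pasqualetto showed that, in a PI space with the two-sidedness property,
the essential connected components of a set of finite perimeter are the connected components
of a suitable representative in the $1$-fine topology. We give a short proof of this theorem
that uses no obstacle problems, no Cartan property and no change of metric.
It rests on one fact, proved directly from the Poincar\'e inequality: if a Sobolev function
vanishes near the measure-theoretic boundary of a measurable set, then multiplying it by the
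characteristic function of the set does not increase its gradient.
Federer's characterization of sets of finite perimeter and the local connectedness of the
$1$-fine topology are proved along the way.
\end{abstract}

\section{Introduction}

Let $E$ be a set of finite perimeter in a metric measure space $(X,d,\frm)$. One calls $E$
\emph{indecomposable} when $P(F)+P(G)>P(E)$ for every partition of $E$ into two measurable
sets $F,G$ of positive measure. In $\R^n$ the notion goes back to Federer's work on currents
\cite[Section 4.2.25]{Fed}. Ambrosio, Caselles, Masnou and Morel \cite{ACMM} showed that $E$
breaks up in exactly one way into indecomposable pieces whose perimeters add up to $P(E)$,
called its \emph{essential connected components}. Bonicatto, Pasqualetto and Rajala \cite{BPR}
and Lahti \cite{L-decom} carried this over to PI spaces, that is, to complete spaces with a
doubling measure and a $1$-Poincar\'e inequality.

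Recently Bonicatto, Lahti and Pasqualetto \cite{BLP} found that these pieces are connected
components in the ordinary sense, provided that one uses the $1$-fine topology. Our purpose is
to give a short proof of their theorem. Below, $\fint I_E$ is the $1$-fine interior of the
measure-theoretic interior of $E$; all terms are defined in Section \ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{BLP}}]\label{thm:intro}
In a PI space with the two-sidedness property, a set $E$ of finite perimeter is indecomposable
if and only if $\fint I_E$ is $1$-finely connected. Furthermore, the $1$-finely connected
components of $\fint I_E$ are precisely the essential connected components of $E$.
\end{theorem}

The proof in \cite{BLP} establishes a strong Cartan property for $p=1$, removes the solution of
an obstacle problem from a ball, gives the remainder a Mazurkiewicz metric, and finds a strong
boundary point in the resulting space. It draws on the regularity of $1$-superminimizers and on
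the Federer-type theorems of \cite{L-Fed,L-Fedchar,L-Ftype}.

We replace all of this by Theorem \ref{thm:cut}, whose proof takes about a page. It says that if
$w$ vanishes near the measure-theoretic boundary of a measurable set $A$, then an integrable
upper gradient of $w$ is also a weak upper gradient of $w\chi_{I_A}$. We apply it twice, with
$w=1-u$. When $u$ comes from a covering by balls, it shows that the pieces of a fine
disconnection have finite perimeter. When $u$ is a test function for a capacity, it shows that
the pieces of a decomposition are finely open. Besides textbook facts on Newton-Sobolev
functions and the basic properties of the perimeter, the only result we quote is Ambrosio's
comparison \eqref{eq:Ambrosio} of perimeter and Hausdorff measure. In particular, we assume no
theorem on the $1$-fine topology, and, as in \cite{BLP}, the existence of the essential
connected components comes out of the proof.

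The closest earlier work is Lahti's proof of Federer's characterization in PI spaces
\cite{L-Fedchar}, which we recover as Corollary \ref{cor:Federer}. Its main step
\cite[Theorem 4.1]{L-Fedchar}, proved there with a weak Cartan property, gives Proposition
\ref{prop:clopen}(i) in the case $\partial^*A\cap U=\emptyset$. The idea of locating a point of
the measure-theoretic boundary through shrinking balls that are shared between a set and its
complement comes from \cite[Theorem 3.11]{KoLa} and \cite{L-Fedchar}. What we add is the choice
\eqref{eq:bad} of such balls, which keeps the limit point away from the region where $w$
vanishes without any potential theory. Other borrowed arguments are credited where they occur.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and lists the facts that we quote.
Theorem \ref{thm:cut} is proved in Section \ref{sec:cut}. In Section \ref{sec:local} we describe
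the ways in which a $1$-finely open set can be disconnected and deduce local connectedness.
Section \ref{sec:main} contains the proof of Theorem \ref{thm:intro}, and
Section \ref{sec:domains} a brief application to fine domains.

\section{Notation and definitions}\label{sec:prelim}

\subsection{Doubling, upper gradients and the Poincar\'e inequality}

We work in a complete metric space $(X,d)$ with more than one point, carrying a Borel regular
outer measure $\frm$. Balls are open and come with a center and a radius, and $tB:=B(x,tr)$ if
$B=B(x,r)$. The measure is assumed to be \textbf{doubling}:
$0<\frm(2B)\le C_d\frm(B)<\infty$ for all balls $B$. Then closed bounded sets are compact and
Lebesgue's differentiation theorem holds. We say that $A$ \textbf{fills half} of $B$ if
$\frm(A\cap B)\ge\frm(B)/2$.

Curves are nonconstant, compact, rectifiable and parametrized by arc-length. A Borel function
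$g\ge0$ is an \textbf{upper gradient} of a real-valued function $f$ if
\[
|f(a)-f(b)|\le\int_\gamma g\ds
\]
for every curve $\gamma$, where $a,b$ are its end points. A curve family is \textbf{negligible}
(has zero $1$-modulus) if some nonnegative Borel function $\rho\in L^1(X)$ has infinite integral
over each of its curves. If the inequality above holds for all curves in an open set $\Om$
outside a negligible family, $g$ is a \textbf{weak upper gradient} of $f$ in $\Om$. The space
$N^{1,1}(\Om)$ consists of the everywhere defined integrable functions with an integrable weak
upper gradient in $\Om$, and $N^{1,1}_{\loc}(\Om)$ is its local version. See \cite{BB} for this
theory.

We assume the \textbf{$1$-Poincar\'e inequality}: there are $C_P>0$ and $\lambda\ge1$ such that
\[
\frac1{\frm(B)}\int_B|f-f_B|\dm\le\frac{C_Pr}{\frm(\lambda B)}\int_{\lambda B}g\dm
\]
for each ball $B$ of radius $r$, each $f\in L^1_{\loc}(X)$ and each upper gradient $g$ of $f$.
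Here $f_B$ is the mean of $f$ over $B$. A space satisfying these assumptions is a
\textbf{PI space}. We put $\Lambda:=2\lambda$, and $C$ stands for constants that depend only on
$C_d$, $C_P$ and $\lambda$.

We use the Poincar\'e inequality in the following form. Suppose that a measurable function
$f\colon X\to[0,1]$ has $g$ as a weak upper gradient in $\Lambda B$, and that $f$ vanishes on a
part of $B$ of measure at least $\theta\frm(B)$, where $\theta>0$. Then
\begin{equation}\label{eq:Poincare}
\int_Bf\dm\le\frac{C_Pr}{\theta}\int_{\Lambda B}g\dm.
\end{equation}
Indeed, $\theta\int_Bf\dm\le\int_B|f-f_B|\dm$. If $\rho$ belongs to the exceptional family of
curves as above, then $g+\eps\rho+\infty\cdot\chi_{X\setminus\lambda B}$ is an upper gradient of
$f$ in $X$. Apply the Poincar\'e inequality and let $\eps\to0$.

\subsection{Hausdorff measure and perimeter}

The \textbf{codimension-one Hausdorff measure} is $\cH(S):=\sup_{\delta>0}\cH_\delta(S)$, where
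$\cH_\delta(S)$ is the infimum of $\sum_i\frm(B_i)/r_i$ over the countable coverings of $S$ by
balls $B_i$ with radii $r_i\le\delta$. To such a covering we attach the functions
\[
u:=\sup_i\Big(1-\frac{\dist(\cdot,B_i)}{r_i}\Big)_+,\qquad g:=\sum_i\frac{\chi_{2B_i}}{r_i}.
\]
Then $g$ is an upper gradient of $u$, we have $u=1$ on $\bigcup_iB_i$ and $u=0$ outside
$\bigcup_i2B_i$, and
\begin{equation}\label{eq:covering}
\int_Xg\dm\le C_d\sum_i\frac{\frm(B_i)}{r_i},\qquad
\int_Xu\dm\le\delta\,C_d\sum_i\frac{\frm(B_i)}{r_i}.
\end{equation}

Let $A$ be measurable. Its \textbf{measure-theoretic interior} $I_A$ is the set of $x$ with
$\frm(B(x,r)\setminus A)/\frm(B(x,r))\to0$ as $r\to0$. Its \textbf{measure-theoretic exterior}
is $O_A:=I_{X\setminus A}$, and its \textbf{measure-theoretic boundary} is
$\partial^*A:=X\setminus(I_A\cup O_A)$. These three Borel sets partition $X$, and
$\frm(A\Delta I_A)=\frm(\partial^*A)=0$.

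The \textbf{perimeter} $P(A,\Om)$ of $A$ in an open set $\Om$ is the infimum of
$\liminf_i\int_\Om g_i\dm$ over all sequences $f_i\in N^{1,1}_{\loc}(\Om)$ converging to $\chi_A$
in $L^1_{\loc}(\Om)$, with weak upper gradients $g_i$. We abbreviate $P(A):=P(A,X)$.
The perimeter does not change if $A$ is replaced by its complement or altered in a null set.
By \cite[Theorem 3.4, Proposition 4.7]{M} and lower semicontinuity, $P(A,\cdot)$ extends to a
finite Radon measure when $P(A)<\infty$, and for sets of finite perimeter
\begin{equation}\label{eq:subadditive}
P(F\cup G,\cdot)\le P(F,\cdot)+P(G,\cdot),\qquad P\Big(\bigcup_jF_j\Big)\le\sum_jP(F_j).
\end{equation}
By taking complements, the first inequality also holds for $F\setminus G$ in place of $F\cup G$.
By \cite[Theorem 5.3]{A1} and \cite[Theorem 4.6]{AMP}, if $P(A)<\infty$ then
\begin{equation}\label{eq:Ambrosio}
C^{-1}\cH(\partial^*A\cap D)\le P(A,D)\le C\,\cH(\partial^*A\cap D)
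\quad\text{for all Borel sets }D.
\end{equation}

\begin{definition}
The space has the \textbf{two-sidedness property} if
$\cH((\partial^*F\cap\partial^*G)\setminus I_{F\cup G})=0$ whenever $F$ and $G$ are disjoint sets
of finite perimeter.
\end{definition}

\begin{definition}\label{def:components}
A set $E$ of finite perimeter is \textbf{decomposable} if it has a partition into measurable sets
$F,G$ of positive measure with $P(E)=P(F)+P(G)$, and \textbf{indecomposable} otherwise.
The \textbf{essential connected components} of $E$ are the members of an at most countable
partition $\{E_j\}_j$ of $E$, modulo null sets, into indecomposable sets of positive measure with
$P(E)=\sum_jP(E_j)$.
\end{definition}

Existence and uniqueness of this partition are part of Theorem \ref{thm:components} below.

\subsection{Capacity and the \texorpdfstring{$1$}{1}-fine topology}

Let $B=B(x,r)$ with $r<\frac18\diam X$, and let $S\subset B$. The \textbf{variational
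$1$-capacity} $\rcapa_1(S,2B)$ is the infimum of $\int_Xg\dm$ over all $u\in N^{1,1}(X)$ with
$u\ge1$ on $S$ and $u=0$ outside $2B$, and all weak upper gradients $g$ of $u$. It is monotone
and subadditive in $S$. Since it is an outer capacity \cite[Theorem 6.19]{BB}, the infimum is
unchanged if we require that $0\le u\le1$, that $u=1$ in a neighborhood of $S$, and that
$g\in L^1(X)$ is an upper gradient of $u$. We then call $(u,g)$ a \textbf{test pair}. Test pairs
satisfy the Sobolev inequality \cite[Theorem 5.51]{BB}
\begin{equation}\label{eq:Sobolev}
\int_Xu\dm\le Cr\int_Xg\dm.
\end{equation}
For any $S\subset X$ we write
\[
\tau(S,x,r):=\frac{r\,\rcapa_1(S\cap B,2B)}{\frm(B)}.
\]
From \eqref{eq:Sobolev}, and from \eqref{eq:covering} with $\delta\le r/3$, we get
\begin{equation}\label{eq:tau}
C^{-1}\frac{\frm(S\cap B)}{\frm(B)}\le\tau(S,x,r)\le C_d\frac{r\,\cH(S\cap B)}{\frm(B)}.
\end{equation}
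In particular, $\tau$ is not affected by $\cH$-null sets.

\begin{definition}
A set $S$ is \textbf{$1$-thin} at $x$ if $\tau(S,x,r)\to0$ as $r\to0$. A set is
\textbf{$1$-finely open} if its complement is $1$-thin at each of its points. These sets form the
\textbf{$1$-fine topology}, and $\fint$ denotes the interior in this topology.
\end{definition}

This is the definition of \cite{BLP}, because $\rcapa_1(B,2B)$ is comparable to $\frm(B)/r$
\cite[Proposition 6.16]{BB}. From now on we write ``thin'' and ``finely'' without the prefix.

A set $V$ is open in the \textbf{measure topology} if $\frm(B(x,r)\setminus V)/\frm(B(x,r))\to0$
for every $x\in V$. Such a set is measurable. To see this, take a Borel hull
$H\supset X\setminus V$, so that $\frm(H\cap B)=\frm(B\setminus V)$ for all balls $B$. Then
$V\cap H\subset O_H\cap H$ is null, and $V\setminus H=X\setminus H$ is Borel. By \eqref{eq:tau},
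finely open sets are open in the measure topology. Thus
\begin{equation}\label{eq:finely open}
\text{a finely open set $V$ is measurable, $V\subset I_V$, and $\frm(V)>0$ unless $V=\emptyset$.}
\end{equation}

\textbf{Standing assumptions:} $(X,d,\frm)$ is always a PI space. The two-sidedness property is
assumed only where it is mentioned.

\section{Cutting a function along a measure-theoretic boundary}\label{sec:cut}

Note that the set $A$ in the following theorem need not have finite perimeter.

\begin{theorem}\label{thm:cut}
Let $A\subset X$ be measurable and $\Om\subset X$ open. Let $w\colon X\to[0,1]$ be a measurable
function with an upper gradient $g\in L^1(X)$, and suppose that $w=0$ in a neighborhood of
$\partial^*A\cap\Om$. Then $g$ is a weak upper gradient in $\Om$ of both $w\chi_{I_A}$ and
$w\chi_{O_A}$.
\end{theorem}

\begin{proof}
Put $\theta:=1/(2C_d^3)$. Call a ball $B$ of radius $r$ \emph{balanced} if $B\cap A$ and
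$B\setminus A$ both have measure at least $\theta\frm(B)$. Call it \emph{bad} if it is balanced
and
\begin{equation}\label{eq:bad}
\int_Bw\dm>\frac{2C_Pr}{\theta}\int_{\Lambda B}g\dm.
\end{equation}
If $z\in\Lambda B$, then $B\subset B(z,2\Lambda r)\subset3\Lambda B$. So by doubling,
\begin{equation}\label{eq:balanced}
\text{if $z\in\Lambda B$ for balanced balls $B$ of arbitrarily small radius, then $z\in\partial^*A$.}
\end{equation}
Let $Z$ be the set of those $z\in\Om$ for which there is a sequence of bad balls with centers
tending to $z$ and radii tending to $0$. It is relatively closed in $\Om$. Since $w$ cannot
vanish identically on a bad ball, $Z\cap\partial^*A=\emptyset$. We first prove the conclusion in
$\Om\setminus Z$, and then show that $Z$ is empty.
\medskip

\textbf{Step 1.} \emph{The family $\Gamma$ of curves $\gamma$ in $\Om\setminus Z$ that join $I_A$
to $O_A$ and satisfy $\inf_\gamma w>0$ is negligible.}

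For each $s=1/n$, $n\in\N$, take a maximal $s$-separated set $\{x_j\}_j$ and write
$D_j:=B(x_j,s)$. These balls cover $X$, and the balls $3\Lambda D_j$ have overlap at most $C$.
Let $J_s$ be the set of indices $j$ for which $3D_j$ is balanced but not bad. Fix a Borel function
$\bar w\ge w$ that equals $w$ a.e., and set
\[
h_s:=\frac{\bar w}{s}\sum_{j\in J_s}\chi_{3D_j}.
\]
As \eqref{eq:bad} fails for the balls in this sum,
\[
\int_Xh_s\dm\le\frac{6C_P}{\theta}\int_Xg\sum_{j\in J_s}\chi_{3\Lambda D_j}\dm.
\]
The sum on the right is at most $C$. By \eqref{eq:balanced}, at each point outside the null set
$\partial^*A$ it vanishes for all small $s$. So $\int_Xh_s\dm\to0$ by dominated convergence.
As in Fuglede's lemma, choose $s_k\to0$ such that $\rho:=\sum_kh_{s_k}$ is integrable.

Let $\gamma\in\Gamma$ have end points $a\in I_A$ and $b\in O_A$. Color $D_j$ black if $A$ fills
half of it, and white otherwise. If $a\in D_j$, then $D_j\subset B(a,2s)\subset3D_j$. Hence for
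small $s$ each $D_j$ containing $a$ is black, and likewise each $D_j$ containing $b$ is white.
Since $\gamma$ is connected and covered by these open balls, it meets $D_j\cap D_l$ for some black
$D_j$ and white $D_l$. The inclusions $D_j\cup D_l\subset3D_j\subset5D_l$ show that $3D_j$ is
balanced.

Since $\gamma$ is compact and avoids $Z$, it meets no bad ball of sufficiently small radius.
Thus $j\in J_s$ for small $s$. If also $6s\le d(a,b)$, then $\gamma$ meets $D_j$ and is not
contained in $3D_j$, so it has length at least $2s$ inside $3D_j$. Therefore
$\int_\gamma h_s\ds\ge2\inf_\gamma w$ for all small $s$, and $\int_\gamma\rho\ds=\infty$.
\medskip

\textbf{Step 2.} \emph{The conclusion holds in $\Om\setminus Z$.}

By symmetry it suffices to treat $f:=w\chi_{I_A}$. Take a curve $\gamma\notin\Gamma$ in
$\Om\setminus Z$, with end points $a,b$. The inequality $|f(a)-f(b)|\le\int_\gamma g\ds$ is clear
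if both end points are in $I_A$ or neither is. Suppose that $a\in I_A$ and $b\notin I_A$. Then
$\inf_\gamma w=0$: for $b\in O_A$ because $\gamma\notin\Gamma$, and for $b\in\partial^*A$ because
$w(b)=0$. Applying the upper gradient inequality for $w$ to subcurves, we get
\[
|f(a)-f(b)|=w(a)-\inf_\gamma w\le\int_\gamma g\ds.
\]

\textbf{Step 3.} \emph{The set $Z$ is empty.}

Let $B$ be a balanced ball with $\Lambda B\subset\Om\setminus Z$. By Step 2, inequality
\eqref{eq:Poincare} applies to both $w\chi_{I_A}$ and $w\chi_{O_A}$. Adding the two estimates
shows that \eqref{eq:bad} fails. In other words, if $B$ is bad and $\Lambda B\subset\Om$, then
$\Lambda B$ meets $Z$.

Let $G_n$ be the union of the balls $\Lambda B$ over all bad balls $B$ of radius less than $1/n$.
It is open, and by the previous paragraph and the definition of $Z$, the set $G_n\cap Z$ is dense
in $Z$. Now $Z$ is locally compact. If it were nonempty, Baire's theorem would give a point of
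$Z\cap\bigcap_nG_n$. By \eqref{eq:balanced} this point would lie in $\partial^*A$, whereas
$Z\cap\partial^*A=\emptyset$.
\end{proof}

A first consequence is Federer's characterization, due in PI spaces to Lahti
\cite[Theorem 1.1]{L-Fedchar}.

\begin{corollary}\label{cor:Federer}
If $A$ is measurable and $\Om$ is open, then $P(A,\Om)\le C_d\cH(\partial^*A\cap\Om)$.
\end{corollary}

\begin{proof}
Assume that $M:=\cH(\partial^*A\cap\Om)$ is finite. Cover $\partial^*A\cap\Om$ by balls $B_i$ with
radii $r_i\le\delta$ and $\sum_i\frm(B_i)/r_i\le M+\delta$, and let $u,g$ be as in
\eqref{eq:covering}. By Theorem \ref{thm:cut}, $g$ is a weak upper gradient in $\Om$ of
$f:=(1-u)\chi_{I_A}$. We have $\int_Xg\dm\le C_d(M+\delta)$ and
$\int_X|f-\chi_A|\dm\le\delta C_d(M+\delta)$. Let $\delta\to0$.
\end{proof}

\section{Finely open sets have finely open components}\label{sec:local}

We first derive a relative isoperimetric inequality in which both sides are capacities. The proof
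is the cutoff argument familiar from Maz'ya's inequality. A version with the perimeter on the
right is \cite[Lemma 4.3]{L-FC}.

\begin{lemma}\label{lem:isoperimetric}
Let $B=B(x,r)$ with $2\Lambda r<\frac18\diam X$. If a measurable set $A$ fills half of $2B$, then
\[
\tau(X\setminus I_A,x,r)\le C\,\tau(\partial^*A,x,2\Lambda r).
\]
\end{lemma}

\begin{proof}
Let $\Om:=2\Lambda B$, let $(u,g)$ be a test pair for $\rcapa_1(\partial^*A\cap\Om,2\Om)$, and put
$w:=1-u$. By Theorem \ref{thm:cut}, $g$ is a weak upper gradient in $\Om$ of $w\chi_{O_A}$ and of
$v:=1-w\chi_{I_A}$. The function $v$ equals $1$ everywhere outside $I_A$, and
$v=u+w\chi_{O_A}$ a.e. We estimate $u$ by \eqref{eq:Sobolev}, and $w\chi_{O_A}$ by
\eqref{eq:Poincare} in the ball $2B$ with $\theta=1/2$. This gives
\[
\int_{2B}v\dm\le Cr\int_Xg\dm.
\]
The function $\eta:=(1-2\dist(\cdot,B)/r)_+$ is $2/r$-Lipschitz, equals $1$ on $B$, and has compact
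support in $2B$. Testing the capacity with $\eta v$ and using the product rule, we get
\[
\rcapa_1(B\setminus I_A,2B)\le\int_{2B}\Big(g+\frac{2v}{r}\Big)\dm\le C\int_Xg\dm.
\]
Take the infimum over all test pairs and use doubling.
\end{proof}

In the next lemma it is important that $\omega$ and $r_0$ do not depend on $A$.

\begin{lemma}\label{lem:dichotomy}
Let $U$ be finely open and $x\in U$. There are $r_0>0$ and a function $\omega$ with
$\omega(r)\to0$ as $r\to0$ such that the following holds for every measurable set $A$ with
$\cH(\partial^*A\cap U)=0$. We have $x\in I_A\cup O_A$. If $x\in I_A$, then $X\setminus I_A$ is
thin at $x$ and
\begin{equation}\label{eq:uniform}
\frm(B(x,r)\setminus A)\le\omega(r)\,\frm(B(x,r))\quad\text{for all }0<r\le r_0.
\end{equation}
\end{lemma}

\begin{proof}
Up to an $\cH$-null set, $\partial^*A\subset X\setminus U$. So by \eqref{eq:tau} and Lemma
\ref{lem:isoperimetric}, if $2\Lambda r<\frac18\diam X$ and $A$ fills half of $B(x,2r)$, then
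\begin{equation}\label{eq:one scale}
\frac{\frm(B(x,r)\setminus A)}{\frm(B(x,r))}\le C\,\tau(X\setminus I_A,x,r)\le\omega(r),
\end{equation}
where $\omega(r)$ is a fixed multiple of $\tau(X\setminus U,x,2\Lambda r)$. This tends to $0$
because $U$ is finely open. Choose $r_0$ with $4\Lambda r_0<\frac18\diam X$ and
$\omega\le1/(2C_d)$ on $(0,2r_0]$.

If $r\le2r_0$ and $A$ fills half of $B(x,2r)$, then by \eqref{eq:one scale} and doubling, $A$ fills
half of $B(x,t)$ for every $t\in[r/2,r]$. Suppose now that $A$ fills half of $B(x,4r_0)$. Applying
this observation with $r=2r_0,r_0,r_0/2,\ldots$ in turn, we see that $A$ fills half of $B(x,t)$ for
all $t\le2r_0$. Thus \eqref{eq:one scale} holds for all $r\le r_0$. This gives \eqref{eq:uniform},
the thinness of $X\setminus I_A$ at $x$, and $x\in I_A$. If $A$ does not fill half of $B(x,4r_0)$,
then $X\setminus A$ does, and the same argument gives $x\in O_A$.
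\end{proof}

Given a finely open set $U$, we say that $V\subset U$ is \textbf{clopen in $U$} if $V$ and
$U\setminus V$ are both finely open.

\begin{proposition}\label{prop:clopen}
Let $U$ be finely open.
\begin{enumerate}[(i)]
\item If $A$ is measurable and $\cH(\partial^*A\cap U)=0$, then $U\cap I_A$ is clopen in $U$, with
complement $U\cap O_A$.
\item If $V$ is clopen in $U$, then $V=U\cap I_V$ and $\partial^*V\cap U=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma \ref{lem:dichotomy} to $A$ and to $X\setminus A$ at each point of $U$.
For (ii), note that $V\subset I_V$ and $U\setminus V\subset I_{U\setminus V}\subset O_V$ by
\eqref{eq:finely open}.
\end{proof}

We can now recover the local connectedness of the fine topology, first proved in
\cite[Section 4]{BLP}.

\begin{theorem}\label{thm:locally connected}
A finely open set $U$ has at most countably many finely connected components, and each of them is
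clopen in $U$.
\end{theorem}

\begin{proof}
We first show that an intersection $V=\bigcap_{n\in\N}V_n$ of sets clopen in $U$ is again clopen in
$U$. We may assume that the $V_n$ decrease. If $x\in V$, then by Proposition \ref{prop:clopen}(ii)
each $V_n$ satisfies \eqref{eq:uniform}. Letting $n\to\infty$, so does $V$, and hence $x\in I_V$.
If $x\in U\setminus V$, then $x\in O_{V_n}\subset O_V$ for some $n$. Thus
$\partial^*V\cap U=\emptyset$ and $V=U\cap I_V$, and Proposition \ref{prop:clopen}(i) applies.

Fix $x\in U$ and a finite measure $\nu$ with the same null sets as $\frm$. Among the sets that are
clopen in $U$ and contain $x$, there is one, $V$, of least $\nu$-measure: take the intersection of
a minimizing sequence. If $V'\ni x$ is clopen in $V$, then it is clopen in $U$. So the finely open
set $V\setminus V'$ is null, and hence empty by \eqref{eq:finely open}. Thus $V$ is finely
connected as well as clopen in $U$, which means that it is the component of $x$. The components
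are disjoint and have positive measure, so there are at most countably many.
\end{proof}

\section{Fine components and essential components coincide}\label{sec:main}

The first lemma is known \cite[Corollary 4.4]{L-Fed}. We deduce it from Proposition
\ref{prop:clopen} by the standard density argument, used in the same context in
\cite[Section 3]{L-Fed}.

\begin{lemma}\label{lem:representative}
If $P(E)<\infty$, then $\cH(I_E\setminus\fint I_E)=0$ and $\frm(E\,\Delta\fint I_E)=0$.
\end{lemma}

\begin{proof}
For $t>0$, let $N_t$ be the set of $x\notin\partial^*E$ with
$\limsup_{r\to0}rP(E,B(x,r))/\frm(B(x,r))>t$. Fix $\eps,\delta>0$. By \eqref{eq:Ambrosio} there is
a compact set $K\subset\partial^*E$ with $P(E,X\setminus K)<\eps$. Each point of $N_t$ is the
center of a ball $B\subset X\setminus K$ of radius $r<\delta$ with $\frm(B)/r<P(E,B)/t$. The
$5$-covering lemma gives $\cH_{5\delta}(N_t)\le C_d^3\eps/t$. Hence $N:=\bigcup_{k\in\N}N_{1/k}$ is
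$\cH$-null, and so also $\frm$-null.

By \eqref{eq:tau} and \eqref{eq:Ambrosio}, the set $\partial^*E\cup N$ is thin at every point of
its complement $W$. So $W$ is finely open and disjoint from $\partial^*E$. By Proposition
\ref{prop:clopen}(i), the set $W\cap I_E=I_E\setminus N$ is finely open, and therefore contained
in $\fint I_E$.
\end{proof}

The next lemma is a variant of \cite[Lemma 2.3]{BPR}. The two-sidedness property enters the proof
of Theorem \ref{thm:intro} only here, and in the same role as in \cite[Section 5]{BLP}.

\begin{lemma}\label{lem:splitting}
Suppose $X$ has the two-sidedness property. Let $P(E)<\infty$, let $F\subset E$ be measurable, and
put $G:=E\setminus F$. Then
\[
P(E)=P(F)+P(G)\quad\text{if and only if}\quad\cH(\partial^*F\cap I_E)=0.
\]
\end{lemma}

\begin{proof}
Suppose that $P(E)=P(F)+P(G)$. The measures in the inequality
$P(E,\cdot)\le P(F,\cdot)+P(G,\cdot)$ then have the same finite mass, so they are equal. Thus
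$P(F,I_E)\le P(E,I_E)=0$, and $\cH(\partial^*F\cap I_E)=0$ by \eqref{eq:Ambrosio}.

Conversely, suppose that $\cH(\partial^*F\cap I_E)=0$. The sets $\partial^*F$ and $\partial^*G$
agree in $I_E$ and do not meet $O_E$, so both lie in $\partial^*E$ up to $\cH$-null sets. By
\eqref{eq:Ambrosio} and Corollary \ref{cor:Federer}, $F$ and $G$ have finite perimeter. By
two-sidedness, $\cH$-almost all of $\partial^*F\cap\partial^*G$ lies in $I_E$, and so
$\cH(\partial^*F\cap\partial^*G)=0$. Since $F=E\setminus G$, we get from \eqref{eq:subadditive} and
\eqref{eq:Ambrosio} that
\[
P(F)=P(F,\partial^*F)\le P(E,\partial^*F)+P(G,\partial^*F)=P(E,\partial^*F).
\]
In the same way $P(G)\le P(E,\partial^*G)$. As $P(E,\partial^*F\cap\partial^*G)=0$, adding gives
$P(F)+P(G)\le P(E)$. The opposite inequality is \eqref{eq:subadditive}.
\end{proof}

\begin{theorem}\label{thm:iff}
Suppose $X$ has the two-sidedness property and $P(E)<\infty$. Then $E$ is indecomposable if and
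only if $\fint I_E$ is finely connected.
\end{theorem}

\begin{proof}
\textbf{Part 1.} Let $E=F\cup G$ be a decomposition. We show that every finely open set $U$ with
$\frm(U\Delta E)=0$ is finely disconnected. By Lemma \ref{lem:representative}, this applies to
$\fint I_E$. We have $U\subset I_U=I_E$, so $\cH(\partial^*F\cap U)=0$ by Lemma
\ref{lem:splitting}. By Proposition \ref{prop:clopen}(i), $U$ is the disjoint union of the finely
open sets $U\cap I_F$ and $U\cap O_F$. They agree a.e.\ with $F$ and $G$, so neither is empty.
\medskip

\textbf{Part 2.} Let $U:=\fint I_E$, and let $V$ be clopen in $U$. By Proposition
\ref{prop:clopen}(ii) and Lemma \ref{lem:representative},
\begin{equation}\label{eq:clopen splits}
\cH(\partial^*V\cap I_E)=0.
\end{equation}
Since $E\cap V$ agrees a.e.\ with $V$, Lemma \ref{lem:splitting} gives
$P(E)=P(E\cap V)+P(E\setminus V)$. If $V$ and $U\setminus V$ are nonempty, then both parts have
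positive measure by \eqref{eq:finely open}, and $E$ is decomposable.
\end{proof}

\begin{theorem}\label{thm:components}
Suppose $X$ has the two-sidedness property and $P(E)<\infty$. Then the finely connected components
of $\fint I_E$ form a partition of $E$ as in Definition \ref{def:components}. Modulo null sets,
there is no other such partition.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:locally connected}, the components of $U:=\fint I_E$ form a finite or infinite
sequence $V_1,V_2,\ldots$ of sets clopen in $U$. They have positive measure, satisfy
\eqref{eq:clopen splits}, and partition $E$ modulo null sets. Put $U_n:=\bigcup_{j\ge n}V_j$, so
that $P(U_1)=P(E)$ and $I_{U_n}\subset I_E$. Lemma \ref{lem:splitting} gives inductively
\[
P(U_n)=P(V_n)+P(U_{n+1}).
\]
Hence $\sum_jP(V_j)\le P(E)$, and equality holds by \eqref{eq:subadditive}. Each $V_j$ is finely
open and finely connected, so it is indecomposable by Part 1 of the previous proof.

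Now let $\{E_i\}_i$ be any partition as in Definition \ref{def:components}. By
\eqref{eq:subadditive},
\[
P(E)\le P(E_i)+P(E\setminus E_i)\le\sum_kP(E_k)=P(E).
\]
By Lemma \ref{lem:splitting} and Proposition \ref{prop:clopen}(i), the nonempty set
$U\cap I_{E_i}$ is clopen in $U$, so it contains some $V_j$. Since $I_{E_i}\subset I_E$, we get from
\eqref{eq:clopen splits} and Lemma \ref{lem:splitting} that $P(E_i)=P(V_j)+P(E_i\setminus V_j)$.
As $E_i$ is indecomposable, it agrees a.e.\ with $V_j$. The sets $E_i$ cover almost all of $E$, so
every $V_j$ arises in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The first assertion is Theorem \ref{thm:iff} and the second is Theorem \ref{thm:components}.
\end{proof}

\section{Fine domains}\label{sec:domains}

A \textbf{fine domain} is a finely open and finely connected set. Proposition \ref{prop:clopen}
also yields the two theorems on fine domains in \cite[Section 6]{BLP}, in every PI space.

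\begin{theorem}
If $U$ is a fine domain and $\cH(N)=0$, then $U\setminus N$ is a fine domain, and it is connected in
the measure topology.
\end{theorem}

\begin{proof}
The set $U\setminus N$ is finely open by \eqref{eq:tau}. Since the measure topology contains the
fine topology, it is enough to prove the last claim. Suppose that $U\setminus N$ is the disjoint
union of nonempty sets $V,V'$ that are open in the measure topology. Then $V$ is measurable,
$V\subset I_V$ and $V'\subset O_V$, so $\partial^*V\cap U\subset N$. By Proposition
\ref{prop:clopen}(i), the sets $U\cap I_V\supset V$ and $U\cap O_V\supset V'$ disconnect $U$ in the
fine topology, a contradiction.
\end{proof}

\end{document}
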